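# Strata and the signs of the Lusztig–Yun polynomials

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be a Weyl group with simple reflections $S$, length function $|w|$ and reflection representation $V$ of dimension $r$. Put $m(w)=\dim V^w$. For a conjugacy class $C$ of $W$, let $C_{min}$ be its set of shortest elements. For $E\in\mathrm{Irr}(W)$, let $b_E$ be the least $i$ such that $E$ occurs in $S^iV$.

Lusztig and Yun [LY] attach to $C,E$ a polynomial $\Psi_{C,E}$ in $q=v^2$. Let $\mathrm{Irr}_*(W)$ consist of those $E$ for which some $\Psi_{C,E}$ has negative leading coefficient. Let ${}'\Phi$ be the map of [L15] from conjugacy classes to $\mathrm{Irr}(W)$. Its image $\Sigma$ indexes the strata. Conjecture 3.3 of [L24] asserts the following.

(a) Among the $E\notin\mathrm{Irr}_*(W)$ with $\Psi_{C,E}\ne0$, exactly one, $\sigma(C)$, has maximal $b_E$.

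(b) $\sigma={}'\Phi$, and $\Sigma=\mathrm{Irr}(W)-\mathrm{Irr}_*(W)$.

(c) $\Psi_{C,\sigma(C)}=v^{|w|+m(w)-r}$ for $w\in C_{min}$.

The main theorem of that paper, Theorem 3.5, establishes this by computer in types $B_3,F_4,E_6,E_7,E_8$. We show that most of it follows, in all types at once, from a dimension count.

**Theorem 0.2.** *Let $W$ be any Weyl group, $C$ a conjugacy class and $w\in C_{min}$.*

(i) *If $E\in\Sigma$ and $\Psi_{C,E}\ne0$, then $\Psi_{C,E}$ has positive leading coefficient.*

(ii) *Among the $E\in\Sigma$ with $\Psi_{C,E}\neq0$, the only one with maximal $b_E$ is ${}'\Phi(C)$.*

(iii) $\Psi_{C,{}'\Phi(C)}=v^{|w|+m(w)-r}$.

Thus (a), (b), (c) together are equivalent to the single inclusion
$$\mathrm{Irr}(W)-\Sigma\subset\mathrm{Irr}_*(W).\tag{$*$}$$

**Theorem 0.3.** *The inclusion $(*)$, and hence 0.1(a),(b),(c), holds in types $B_3,F_4,E_6$, and also in types $A_n,D_4,D_5$.*

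**0.4.** Theorem 0.2 is proved in §2, and Theorem 0.3 is proved by hand in §3.

*In types $E_7,E_8$ we fall short of a complete new proof.* There $(*)$ asks for one entry with negative leading coefficient in each of $14$, resp. $37$, columns of $\Psi$. We supply $4$, resp. $5$, of these. For the other $10$, resp. $32$, we know no argument except the computation of [L24].

No result of [L24] is used below. We do use the basic properties of the maps from which ${}'\Phi$ is built (see 1.3). In exceptional types, their published proofs involve a computer.

**0.5.** The closest earlier work is [LY]. In good characteristic, it contains formula 1.1(a) and the analogue of 0.2(ii) for the unipotent classes of a single group. It also reports negative entries in types $B_3,F_4$.

Transversality statements like Lemma 2.1 are known (see [HL], [Du]); our proof adapts the use of good elements in [L11, §5]. The trace formula for roots of $T_{w_0}^2$ in 3.1 goes back to Springer and to [BM]. Its application to $\Psi$, and the link between $\Psi$ and Markov traces, are due to Trinh [Tr].

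## 1. Preliminaries

**1.1.** Let $p$ be any prime. Let $G$ be a semisimple group over $\bar{\mathbf F}_p$ with Weyl group $W$, split over $\mathbf F_q$ with Frobenius map $F$. Fix an $F$-stable Borel subgroup $B$ and put $\nu=\dim G/B$.

Let $E(q)$ be the Hecke algebra module and $\rho_E$ the principal series character of $G^F$ attached to $E$. Let $R_y=R_{T_y}^1$ be the virtual character of [DL], and put $R_E=|W|^{-1}\sum_y\mathrm{tr}(y,E)R_y$. The numbers $c_{E,E'}=\langle\rho_E,R_{E'}\rangle$ depend only on $W$ [L84a]. Set
$$\tau_E(w)=\sum_{E',E''}\mathrm{tr}(T_w,E'(q))\,c_{E',E''}\;\frac1{|W|}\sum_{y\in W}\frac{\mathrm{tr}(y,E''\otimes E)}{\det(q-y,V)} .$$
Then $\Psi_{C,E}=(q-1)^{m(w)}\tau_E(w)$ for any $w\in C_{min}$, see [LY, 2.5]. In every characteristic,
$$\tau_E(w)=|B^F|^{-1}\sum_{u\in(BwB)^F\text{ unipotent}}R_E(u).\tag a$$

Indeed, $\sum_{E'}\mathrm{tr}(T_w,E'(q))\rho_{E'}(g)$ counts the $F$-stable Borel subgroups $B'$ such that $B',gB'g^{-1}$ are in position $w$. So for a real class function $f$,
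$$|B^F|^{-1}\sum_{g\in(BwB)^F}f(g)=\sum_{E'}\mathrm{tr}(T_w,E'(q))\langle\rho_{E'},f\rangle .$$
If $f$ equals $R_y$ on unipotent elements and $0$ elsewhere, then $f=|T_y^F|^{-1}\sum_\theta R^\theta_{T_y}$ by the character formula of [DL]. Hence $\langle\rho_{E'},f\rangle=\langle\rho_{E'},R_y\rangle/\det(q-y,V)$, and (a) follows.

For $J\subset S$, let $\tau^J$ be the analogue of $\tau$ for $W_J$. By [LY, 1.10],
$$\tau_E(w)=(q-1)^{|J|-r}\,\tau^J_{\mathrm{Res}\,E}(w)\qquad(w\in W_J).\tag b$$

Say that $E$ is *negative at* $w$ if $\tau_E(w)<0$ for $q\gg0$. Modulo commutators, any $T_w$ is an $\mathbf N[q-1]$-combination of elements $T_{w'}$ with $w'$ shortest in its class [GP, §8.2]. Hence:

(c) *If $E$ is negative at some $w\in W$, then $E\in\mathrm{Irr}_*(W)$.*

**1.2.** For a unipotent class $\gamma$, put $d_\gamma=\nu-\frac12\dim\gamma$. The Springer correspondence [L84b] attaches to each $E$ a class $\gamma$ and a local system on $\gamma$. We write $E=E_\gamma$ when the local system is trivial; in that case $b_E=d_\gamma$.

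For any $p$, $R_E(u)$ is the trace of $F$ on the $E$-multiplicity space in the cohomology of the Springer fibre of $u$ ([L90], [Sh]). With Deligne's bounds, this gives:

(a) *Let $E$ be attached to $\gamma$. On unipotent elements, $R_E$ vanishes outside $\bar\gamma$. It is $O(q^{d_{\gamma'}-1/2})$ on each class $\gamma'\subset\bar\gamma-\gamma$, and $O(q^{d_\gamma})$ on $\gamma$. If $E=E_\gamma$, it equals $q^{d_\gamma}$ on $\gamma$.*

We also use the following estimate [L84b, 1.2].

(b) *Let $LU$ be a Levi decomposition of a parabolic subgroup, $\delta$ a class of $L$, and $u\in\delta$. Then $\dim(\gamma\cap uU)\le\frac12(\dim\gamma-\dim\delta)$.*

**1.3.** For $w\in C_{min}$, Lusztig's unipotent class $\Phi^p(C)$ is characterized as follows ([L11]; see [L12a], [L12b] for bad $p$).

(a) *$\Phi^p(C)$ meets $BwB$ and lies in the closure of every unipotent class meeting $BwB$.*

When $C$ is elliptic, that is $m(w)=0$, we have in addition ([L11, §4], [L12a, 0.2]):

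(b) *$\Phi^p(C)\cap BwB$ is a single $B$-conjugacy class, and the centralizer in $G$ of an element of $\Phi^p(C)$ has dimension $|w|$ modulo the centre.*

Let $\Sigma_p$ be the set of all $E_\gamma$ in characteristic $p$, and put $E_p(C)=E_{\Phi^p(C)}$. For good $p$ these do not depend on $p$; call them $\Sigma_0$ and $E_0(C)$. One has $\Sigma_0\subset\Sigma_p$ and $\Sigma=\bigcup_p\Sigma_p$.

We recall the definition of ${}'\Phi$ from [L15, 4.1]. For irreducible $W$, at most one $p$ satisfies $E_p(C)\notin\Sigma_0$. If such a $p$ exists then ${}'\Phi(C)=E_p(C)$, and otherwise ${}'\Phi(C)=E_0(C)$. For reducible $W$ one takes products.

**1.4.** By [GM] (see [HN] for a case-free proof), $C_{min}$ contains a *good* element $w$. This means that, if $n$ is the order of $w$, the $n$-th power of $w$ in the braid monoid equals $w_J^2w_{J_2}^2\cdots w_{J_k}^2$ with $J\supset J_2\supset\dots\supset J_k$. Here $w_I$ is the longest element of $W_I$.

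Necessarily $J$ is the set of simple reflections occurring in $w$. So $w$ is elliptic in $W_J$ and shortest in its $W_J$-class [GP, 3.2.12], and $|J|=r-m(w)$.

## 2. The polynomials $\Psi_{C,E}$ for $E\in\Sigma$

In this section $w\in C_{min}$ and $J$ are as in 1.4. Let $LU\supset B$ be the standard parabolic subgroup of type $J$, and $LU^-$ its opposite. Put
$$B_L=B\cap L,\qquad \Omega=B_LwB_L,\qquad \kappa=\dim L-\dim\Omega .$$
Then $BwB=\Omega U$. We let $\mathbf G_m$ act on $G$ by conjugation, through a cocharacter that has centralizer $L$ and contracts $U$. The points of $G$ tending to $u\in L$ as $z\to0$, resp. $z\to\infty$, form the set $uU$, resp. $uU^-$.

**Lemma 2.1.** *Let $\delta$ be a conjugacy class of $L$ whose closure meets $\Omega$. Then $\delta\cap\Omega$ is nonempty, of dimension $\dim\delta-\kappa$.*

The inverse image of $\delta$ under the map $L\times\Omega\to L$, $(x,g)\mapsto xgx^{-1}$, is $L\times(\delta\cap\Omega)$. So it suffices to show that this map is smooth, hence also open. By equivariance we may work at a point $(1,g)$.

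Put $B_i=g^iB_Lg^{-i}$. After right translation, the image of the differential contains
$$(1-\mathrm{Ad}\,g)\mathrm{Lie}\,L+\mathrm{Lie}\,B_0 .$$
A linear form $\xi$ vanishing on this space is fixed by $g$. It therefore vanishes on every $\mathrm{Lie}\,B_i$.

If a Borel subgroup lies on a minimal gallery from $B'$ to $B''$, its Lie algebra lies in $\mathrm{Lie}\,B'+\mathrm{Lie}\,B''$, because each root changes sign at most once along the gallery. Join $B_0,B_1,\dots,B_n$ successively by minimal galleries. Then $\xi$ vanishes on the Lie algebra of every term of the resulting gallery.

A braid relation replaces a minimal subgallery by another one with the same ends, so it preserves this property. By 1.4 we can reach a gallery whose type begins with a reduced word for $w_J$. Thus $\xi$ vanishes on two opposite Borel subalgebras, and $\xi=0$. The lemma is proved.

**Lemma 2.2.** *Let $\mathbf G_m$ act on an irreducible affine variety $X$ with fixed locus $X^0$, and let $x\in X^0$. Let $X^+$ and $X^-$ be the sets of points tending to $x$ as $z\to0$ and as $z\to\infty$. Then*
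$$\dim X\le\dim_xX^0+\dim X^++\dim X^-.$$

The closed subvarieties $X^\pm$ are weighted cones with vertex $x$. So there are $\dim X^\pm$ homogeneous functions on $X$ whose only common zero on $X^\pm$ is $x$. There are also $\dim_xX^0$ invariant functions for which $x$ is an isolated common zero on $X^0$. Let $Z$ be a component through $x$ of the common zero set of all these functions. It is $\mathbf G_m$-stable.

Suppose that $Z\ne\{x\}$. Then the action on $Z$ is nontrivial, so every fibre of $Z\to Z/\!/\mathbf G_m$ has positive dimension. But the fibre through $x$ is $Z\cap(X^+\cup X^-)=\{x\}$. Hence $Z=\{x\}$, and Krull's height theorem gives the inequality.

**Proposition 2.3.** *Let $\gamma$ be a unipotent class of $G$ whose closure meets $BwB$. Let $\delta$ have maximal dimension among the classes of $L$ that lie in $\bar\gamma$ and meet $\Omega$. Put $M=\nu+\frac12\dim\delta-\kappa$.*

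(i) *For $u\in\delta$ we have $\dim(\gamma\cap uU)=\frac12(\dim\gamma-\dim\delta)$.*

(ii) *For each class $\gamma'\subset\bar\gamma$ we have $\dim(\gamma'\cap BwB)+d_{\gamma'}\le M$, with equality if $\gamma'=\gamma$.*

If $u\in\Omega$ and $uU$ meets $\bar\gamma$, then $u\in\bar\gamma$ by contraction. In particular $\delta$ exists.

Let $u\in\delta$. By 2.1, any class of $L$ whose closure contains $u$ meets $\Omega$. Since $\bar\gamma\cap L$ is a finite union of classes, the maximality of $\delta$ gives $\dim_u(\bar\gamma\cap L)=\dim\delta$. Now 2.2 yields
$$\dim\gamma-\dim\delta\le\dim(\bar\gamma\cap uU)+\dim(\bar\gamma\cap uU^-).$$
By 1.2(b), each term on the right is at most $\frac12(\dim\gamma-\dim\delta)$, and the classes in $\bar\gamma-\gamma$ contribute strictly less. This proves (i).

Now project $\gamma'\cap\Omega U$ to $\Omega$. The image lies in classes $\delta'\subset\bar\gamma$ with $\dim\delta'\le\dim\delta$. By 2.1 and 1.2(b), the part lying over $\delta'$ has dimension at most
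$$\dim\delta'-\kappa+\tfrac12(\dim\gamma'-\dim\delta')\le M-d_{\gamma'}.$$
By (i), the value $M-d_\gamma$ is attained for $\gamma'=\gamma$, $\delta'=\delta$. This proves (ii).

**Corollary 2.4.** *We have $\Psi_{C,E_\gamma}\ne0$ if and only if $\Phi^p(C)\subset\bar\gamma$. In that case the leading coefficient is the number of components of maximal dimension of $\gamma\cap BwB$.*

By 1.3(a), the condition means that $\bar\gamma$ meets $BwB$. If it fails, the sum in 1.1(a) is zero.

If it holds, let $a>0$ be the number of components in question. Let $q$ run through the powers of a sufficiently divisible power of $p$. By 1.2(a), 2.3(ii) and the Lang–Weil estimate, the sum in 1.1(a) is $aq^M+O(q^{M-1/2})$. The corollary follows.

**Proposition 2.5.** *If $\gamma=\Phi^p(C)$, then $\Psi_{C,E_\gamma}=v^{|w|+m(w)-r}$.*

Write $m=m(w)$ and $\nu_L=\dim L/B_L$. Let $\delta$ be the unipotent class of $L$ that 1.3 attaches to $w\in W_J$. By contraction and 1.3(a) for $L$, every unipotent class of $G$ meeting $\Omega U$ has $\delta$ in its closure. As $\delta$ meets $\Omega$, it follows that $\gamma$ is the $G$-class containing $\delta$.

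For $u\in\delta$, the fixed locus of $\mathbf G_m$ on $G/Z_G(u)$ is smooth, and its tangent space at the base point is the image of $\mathrm{Lie}\,L$. So $\delta$ is open in $\gamma\cap L$.

Let $\delta'\subset\bar\gamma$ be a class of $L$ meeting $\Omega$. Then $\delta\subset\bar\delta'$. Since $\bar\gamma-\gamma$ is closed, $\delta'\subset\gamma$, and the openness of $\delta$ forces $\delta'=\delta$.

Thus $\gamma\cap BwB$ projects onto $\delta\cap\Omega$. The fibres $\gamma\cap uU$ are the attracting sets of fixed points in the smooth variety $\gamma$, so they are affine spaces [BB]. Their dimension is given by 2.3(i).

By 1.3(b), $\dim\delta=2\nu_L+r-|w|-m$, and $\delta\cap\Omega$ is homogeneous under the connected group $B_L/Z(L)^0$. By 2.1, $\delta\cap\Omega$ has the same dimension $\nu_L+r-m$ as this group, so the stabilizers are finite. Lang's theorem then gives $|(\delta\cap\Omega)^F|=q^{\nu_L}(q-1)^{r-m}$.

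No class in $\bar\gamma-\gamma$ meets $BwB$. So 1.1(a) and 1.2(a) give
$$\Psi_{C,E_\gamma}=\frac{(q-1)^m}{q^\nu(q-1)^r}\;q^{d_\gamma}\,q^{(\dim\gamma-\dim\delta)/2}\,q^{\nu_L}(q-1)^{r-m}=q^{\nu_L-\frac12\dim\delta}=v^{|w|+m-r}.$$

**2.6.** We prove Theorem 0.2. All the data are compatible with products, so we may assume that $W$ is irreducible. Parts (i) and (iii) follow from 2.4 and 2.5, applied in a suitable characteristic.

By 2.4 and the equality $b_{E_\gamma}=d_\gamma$, the representation $E_p(C)$ is the only one with maximal $b_E$ among the $E\in\Sigma_p$ with $\Psi_{C,E}\neq0$. Since $\Sigma_0\subset\Sigma_p$, either $E_p(C)=E_0(C)$, or else $E_p(C)\notin\Sigma_0$ and $b_{E_p(C)}>b_{E_0(C)}$. Part (ii) now follows from the definition of ${}'\Phi$.

**2.7.** We record an estimate for later use. Suppose that $C$ is elliptic and that $E$ is attached to $\gamma$, with any local system. By 2.1 and 1.2(a), a class $\gamma'\subset\bar\gamma$ contributes $O(q^{|w|-r-d_{\gamma'}})$ to the right side of 1.1(a). Hence
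$$\tau_E(w)=O(q^{|w|-r-d_\gamma})\qquad(w\in C_{min}).\tag a$$

## 3. Negative leading coefficients

**3.1.** In type $A_n$ we have $\Sigma=\mathrm{Irr}(W)$, so $(*)$ is vacuous. In types $B_3,D_4,D_5,F_4,E_6$, the group $W$ has $10,13,18,25,25$ irreducible representations. For $p=2$ there are $9,12,16,20,21$ unipotent classes [Sp]. By 0.2(i), Theorem 0.3 will follow once we find respectively
$$1,\quad1,\quad2,\quad5,\quad4$$
elements of $\mathrm{Irr}_*(W)$. We use 1.1(c), together with the standard tables of characters, fake degrees, families and the Springer correspondence ([Ca], [GP]).

Put $t=q^{-1}$ and $\tilde T_w=t^{|w|}T_w$. Write $(\ :E)$ for the multiplicity of $E$, and set
$$N_w=\sum_{E',E''}\mathrm{tr}(\tilde T_w,E'(q))\,c_{E',E''}E'',\qquad Y_w=N_w\otimes\sum_{i\ge0}t^iS^iV .$$
Then $\tau_E(w)=q^{|w|-r}(Y_w:E)$. So $E$ is negative at $w$ exactly when the first nonzero coefficient of the series $(Y_w:E)$ is negative.

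The number $c_{E,E'}$ vanishes unless $E,E'$ are in the same family, and it equals $1$ on a one-element family. In types $B_3$ and $F_4$, the family of $V$ has the form $\{V,E_1,E_2\}$. Its entries all equal $\frac12$, except that $c_{E_1,E_2}=c_{E_2,E_1}=-\frac12$.

Let $w_0=w_S$. The element $\tilde T_{w_0}^2$ acts on $E(q)$ by $t^{e(E)}$, where
$$e(E)=\sum_{s\text{ a reflection}}\bigl(1-\mathrm{tr}(s,E)/\dim E\bigr).$$
The function $e$ is constant on families. Comparing eigenvalues with those at $t=1$, we get:

(a) *If $T_w^d=T_{w_0}^2$, then $\mathrm{tr}(\tilde T_w,E(q))=\mathrm{tr}(w,E)\,t^{e(E)/d}$.*

This applies to $w_0$ with $d=2$. It applies with $d=3$ to a good elliptic element of order $3$ in type $F_4$ or $E_6$, since such an element has length $2\nu/3$.

We have $e(1)=0$. The next values of $e$ are as follows.

| Type | Representations with small $e$ | All others |
|---|---|---|
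| $B_3$ | $V,E_1,E_2$ (dimensions $3,1,2$): $e=6$ | $e\ge8$ |
| $D_4$ | $V$: $e=6$; three of dimension $3$: $e=8$ | $e\ge12$ |
| $F_4$ | $V,E_1,E_2$ (dimensions $4,2,2$): $e=12$ | $e\ge16$ |
| $E_6$ | $V$: $e=12$; $S^2V-1$: $e=18$; dimensions $30,15,15$: $e=24$ | $e\ge27$ |

**3.2.** Let $W$ be of type $B_3$. The character $E_1$ is afforded by $x_1x_2x_3$. It first occurs in $S^3V$, with multiplicity $1$. The traces of $w_0=-1$ on $V,E_1,E_2$ are $-3,-1,2$. So
$$(Y_{w_0}:E_1)=\bigl(1+\tfrac12(-3-1-2)\bigr)t^3+O(t^4)=-2t^3+O(t^4).$$
This settles type $B_3$.

**Proposition 3.3.** *In types $D_r$ ($r\ge4$) and $E_r$, we have $\Lambda^kV\in\mathrm{Irr}_*(W)$ for $2\le k\le r-2$.*

First let $W$ be of type $D_4$. Then $N_{w_0}=1-4t^3V+t^4A+O(t^6)$, where $A$ involves only representations of dimension $3$. The representation $\Lambda^2V$ first occurs in $S^4V$, with multiplicity $2$, and it occurs once in $V\otimes V$. The higher exterior powers do not occur in $V$, in $V\otimes V$, or in $S^iV$ for $i\le4$. Hence
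$$(Y_{w_0}:\Lambda^2V)=-2t^4+O(t^5),\qquad (Y_{w_0}:\Lambda^jV)=O(t^5)\quad(j>2).\tag a$$

Next we use Gomi's theorem ([Go], [WW]; see [Tr] for this formulation) that $\sum_ka^k\tau_{\Lambda^kV}$ is a Markov trace. Explicitly, if $I=S-\{s\}$, $y\in W_I$ and $V_I$ is the reflection representation of $W_I$, then
$$\tau_{\Lambda^kV}(ys)=\tau^I_{\Lambda^kV_I}(y).\tag b$$

Choose $K\subset J\subset S$ with $K$ of type $D_4$ and $|J|=r-k+2$. Let $w$ be $w_K$ multiplied on the right by the elements of $J-K$, each taken once. As a $W_J$-module, $V$ is the sum of $V_J$ and $k-2$ trivial representations. So 1.1(b) and repeated use of (b) give
$$\tau_{\Lambda^kV}(w)=(q-1)^{2-k}\sum_{i\ge0}\binom{k-2}{i}\tau^K_{\Lambda^{2+i}V_K}(w_K).$$
By (a), the term $i=0$ dominates and is negative. This proves the proposition, and settles types $D_4$ and $D_5$.

**3.4.** Let $W$ be of type $E_6$. Proposition 3.3 gives three elements of $\mathrm{Irr}_*(W)$. We show that the irreducible representation $E$ of dimension $90$ is a fourth. It first occurs in $S^8V$, with multiplicity $1$.

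Take $w$ good and elliptic of order $3$. By 3.1(a),
$$N_w=1-3t^4V+2t^6(S^2V-1)+t^8A+O(t^9),$$
where $A$ involves only representations of dimension at most $30$.

The module $V\otimes S^2V$ is a sum of modules of dimensions $56$ and $70$, so it does not contain $E$. Also $S^2V\otimes S^2V=(V\otimes S^3V)\oplus S^{(2,2)}V$. The last summand has dimension $105$ and contains $S^2V$, of dimension $21$, so it does not contain $E$. Setting $\mu_i=(V\otimes S^iV:E)$, we obtain
$$(Y_w:E)=-3\mu_3t^7+(1-3\mu_4+2\mu_3)t^8+O(t^9).$$

It remains to see that $\mu_4\ge1$, for then the first nonzero coefficient is negative whether or not $\mu_3=0$. The module $S^4V$ contains an irreducible $E'$ of dimension $64$. The product of the characters of $E$ and $E'$ is supported on $1$ and the $80$ conjugates of $w$. Therefore
$$(V\otimes E':E)=\frac{6\cdot64\cdot90+80\cdot(-3)(-8)\cdot9}{51840}=1 .$$
This settles type $E_6$.

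**3.5.** Let $W$ be of type $F_4$, with $s_1,\dots,s_4$ numbered along the diagram. Put $J=\{s_1,s_2,s_3\}$.

Consider the linear character equal to $1$ on $s_1,s_2$ and to $-1$ on $s_3,s_4$. Its restriction to $W_J$ is the character treated in 3.2. By 1.1(b), it is negative at $w_J$. Reversing the numbering gives a second element of $\mathrm{Irr}_*(W)$.

Now take $w$ good and elliptic of order $3$. Its traces on $V,E_1,E_2$ are $-2,-1,-1$, so
$$N_w=1-t^4(2V+E_1+E_2)+O(t^{16/3}).$$
The kernel of $E_i$ is a reflection subgroup of type $D_4$, on which each $\Lambda^kV$ remains irreducible. Hence each $E_i\otimes\Lambda^kV$ is irreducible. In particular $E_i\otimes V$ does not contain $\Lambda^2V$. Since $b_{\Lambda^2V}=6$, we get
$$(Y_w:\Lambda^2V)=-2t^5+O(t^{16/3}).$$
So $\Lambda^2V$ is a third element of $\mathrm{Irr}_*(W)$.

**3.6.** Still in type $F_4$, we show that $E_1,E_2\in\mathrm{Irr}_*(W)$. Choose the notation so that $s_1,s_2$ act trivially on $E_1$ and $s_3,s_4$ act trivially on $E_2$. Let $w=w_Js_4$. It has characteristic polynomial $(x+1)^2(x^2-x+1)$ and length $10$. So it is elliptic and shortest in its class [GP, Appendix B].

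On $E_2(q)$, the element $\tilde T_{w_J}$ acts by $t^3$ and $\tilde T_{s_4}$ acts by $1$. Thus $\mathrm{tr}(\tilde T_w,E_2(q))=2t^3$.

The modules $V(q)$ and $E_1(q)$ have bases $\alpha_1,\dots,\alpha_4$ and $\alpha_3,\alpha_4$ respectively. In these bases $\tilde T_{s_i}x=x-(x,\alpha_i)\alpha_i$, where
$$(\alpha_i,\alpha_i)=1+t,\qquad(\alpha_i,\alpha_j)=-2\sqrt t\cos(\pi/m_{ij})\quad(i\neq j),$$
and $m_{ij}$ is the order of $s_is_j$. Let $P$ be the orthogonal projection onto the line perpendicular to the $\alpha_i$ with $i\ne4$. On both modules, the central element $\tilde T_{w_J}$ of the Hecke algebra of $W_J$ acts as $-t^3+(1+t^3)P$.

Moreover $\mathrm{tr}(P\tilde T_{s_4})=1-D/D'$, where $D$ and $D'$ are the Gram determinants with and without $\alpha_4$. The pair $(D,D')$ is $(1-t^2+t^4,\,1+t^3)$ for $V$, and $(1+t+t^2,\,1+t)$ for $E_1$. It follows that
$$\mathrm{tr}(\tilde T_w,V(q))=t^2-2t^3,\qquad\mathrm{tr}(\tilde T_w,E_1(q))=-t^2 .$$
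Since $N_w=Y_w\otimes\sum_k(-t)^k\Lambda^kV$, we deduce
$$\sum_{k=0}^4(-t)^k(Y_w:E_1\otimes\Lambda^kV)=(N_w:E_1)=\tfrac12\bigl((t^2-2t^3)-t^2-2t^3\bigr)=-2t^3 .$$

For $k=1,2,3$, the irreducible module $E_1\otimes\Lambda^kV$ has dimension $8$ or $12$. In good characteristic, the representations attached to classes with $d_\gamma\le2$ have dimensions $1,4,2,9,2$. So by 2.7(a) the terms with $k=1,2,3$ are $O(t^4)$, as is the term with $k=4$. Hence
$$(Y_w:E_1)=-2t^3+O(t^4).$$
The same argument with the numbering reversed applies to $E_2$. We now have five elements of $\mathrm{Irr}_*(W)$, and Theorem 0.3 is proved.
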